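\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\lcr}{\overline{lcr}}
\DeclareMathOperator{\lc}{lcr}
\DeclareMathOperator{\lpcr}{lpcr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The rectilinear local crossing number of graphs of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{local crossing number} $\lc(G)$ of a graph $G$ is the least
$k$ such that $G$ can be drawn with at most $k$ crossings on each
edge. If the edges must be straight, we obtain the \emph{rectilinear
local crossing number} $\lcr(G)$.

We prove that, for graphs of bounded degree, these two numbers agree
up to a logarithmic factor. If $G$ has maximum degree $\Delta$ and a
drawing in which each edge crosses at most $k$ other edges, any
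number of times, then
\[
\lcr(G)=O\bigl(\Delta^7\,k\log(\Delta k)\bigr).
\]
For fixed $\Delta$ this is best possible apart from the logarithm,
and the dependence on $\Delta$ cannot be removed.
\end{abstract}

\section{Introduction}

All graphs are finite and simple. In a \emph{drawing} of a graph, the
vertices are distinct points of the plane and the edges are simple
arcs with no vertex in their interior. Two edges have finitely many
common points, each of them a common endpoint or a proper crossing.

The \emph{local crossing number} $\lc(G)$, which goes back to Ringel
(see \cite{Sch}), is the least $k$ such that $G$ has a drawing with
at most $k$ crossings on each edge. If any two edges may share at
most one point, we obtain the \emph{simple} local crossing number
$\lc^*(G)$. If the edges must be segments and the vertices in general
position, we obtain the \emph{rectilinear} local crossing number
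$\lcr(G)$. In the other direction, the \emph{local pair crossing
number} $\lpcr(G)$ is the least $k$ such that $G$ has a drawing in
which each edge crosses at most $k$ other edges, no matter how often.
Thus
\begin{equation}\label{eq:chain}
\lpcr(G)\le \lc(G)\le \lc^*(G)\le \lcr(G).
\end{equation}

\'Abrego and Fern\'andez-Merchant \cite{AF} determined $\lcr(K_n)$
for every $n$; it equals $n^2/9+O(n)$. The recent proof of the
Harary--Hill conjecture \cite{OAI} gives $\lc(K_n)\ge (1+o(1))n^2/16$
by averaging over the edges. So for complete graphs, straight edges
cost at most a factor $16/9+o(1)$. We ask what they cost for other
graphs.

For planar graphs they cost nothing, by F\'ary's theorem \cite{Far}.
Thomassen \cite{Tho} found the configurations that prevent a drawing
with one crossing per edge from being straightened. For the total
number of crossings, Bienstock and Dean showed that the cost is
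unbounded in general \cite{BD93}, and at most quadratic for graphs of
bounded degree \cite{BD92}. We know of no published counterpart of
the latter result for the local crossing number. Even for the first
two inequalities in (\ref{eq:chain}), the reverse bounds in the
literature are exponential. For the first, see Ackerman and Schaefer
\cite{AS}. For the second, Hoffmann, Liu, Reddy, and T\'oth
\cite{HLRT} proved that $\lc^*(G)=O(k^{3/2}3^k)$ when $\lc(G)=k$, and
they asked whether a polynomial bound holds.

Our main result shows that, when the degree is bounded, all four
numbers in (\ref{eq:chain}) are within a logarithmic factor of each
other. The constants in our $O$-notation are absolute.

\begin{theorem}\label{th:Main}
Let $\Delta\ge2$ and $k\ge1$ be integers. If $G$ has maximum degree
at most $\Delta$ and $\lpcr(G)\le k$, then
\[
\lcr(G)=O\bigl(\Delta^7\,k\log(\Delta k)\bigr).
\]
\end{theorem}

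By (\ref{eq:chain}), the dependence on $k$ is optimal up to the
logarithm. We deduce Theorem \ref{th:Main} from a structural
statement. The \emph{quotient} of a partition of $V(G)$ is the simple
graph whose vertices are the parts, with two parts adjacent when some
edge of $G$ joins them. The parts need not be connected.

\begin{theorem}\label{th:Partition}
Under the hypotheses of Theorem \ref{th:Main}, $V(G)$ has a partition
with planar quotient in which every part has
$O\bigl(\Delta^6\,k\log(\Delta k)\bigr)$ vertices.
\end{theorem}

To prove this theorem, we cut the given drawing into connected cells
along shortest paths, in a metric where a whole edge has length one.
Then we move each vertex to a cell. Moving a vertex lengthens its
edges, and when one of them is cut later, a neighbor has to move as
well. A weighted separation lemma makes this chain reaction die out
after $O(\log(\Delta k))$ steps. A ball of radius $r$ in our metric
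may meet about $k^r$ edges, so it is essential that the cells are
thin: for fixed $\Delta$, each is a union of $O(\log k)$ portions of
edges.

Several ingredients are adapted from earlier work. The passage from
planar quotients to rectilinear drawings is due to Wood and Telle
\cite{WT}. Separators made of shortest paths come from Lipton and
Tarjan \cite{LT} and Thorup \cite{Thorup}. Alternately absorbing
neighbors and splitting them with separators is the method of Ding
and Oporowski \cite{DO} for tree-partitions. Connected clusters in
the same kind of metric are used by Davies \cite{Dav} and by Chang,
Conroy, Tan, and Zheng \cite{CCTZ} to prove that string graphs are
quasi-isometric to planar graphs. Their theorems bound the diameter
of a cluster, whereas we need a nearly linear bound on the number of
edges that meet it, and we do not use them.

In Section \ref{sec:lower} we show that the degree cannot be left out
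of Theorem \ref{th:Main}. Section \ref{sec:sep} contains the
separation lemma. We construct the cells in Section \ref{sec:first}
and assign the vertices to them in Section \ref{sec:second}. The two
theorems are proved in Section \ref{sec:proof}, and Section
\ref{sec:final} contains a consequence and some open problems.

\section{Lower Bound}\label{sec:lower}

The following example combines the thick edges of Bienstock and Dean
\cite{BD93} with one of Thomassen's configurations \cite{Tho}.

\begin{theorem}\label{th:lower}
For every $N\ge1$ there is a graph $G$ of maximum degree $3N+3$ such
that $\lc(G)\le1$ and $\lcr(G)\ge N/276$.
\end{theorem}

\begin{proof}
Replace each edge of the cube by $N$ paths of length two, and add
both diagonals of each of the six faces. The resulting graph has
$\lc(G)\le 1$. Suppose that it has a rectilinear drawing with at most
$K<N/276$ crossings on each edge.

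For each of the 12 edges of the cube, choose one of its paths
independently at random. A given diagonal crosses a given chosen path
with probability at most $K/N$, and two chosen paths cross with
probability at most $2K/N$. Because $(12\cdot12+2\binom{12}{2})K/N<1$,
some choice has no such crossings. The chosen paths then form a plane
subdivision of the cube. It has the usual six faces, since the cube
is 3-connected. Each diagonal lies in the only face that contains
both of its ends, and the two diagonals of a face cross.

Let $x$ be the crossing in the unbounded face. The diagonals cut this
face into four regions, and the unbounded one borders the path chosen
for some edge $ab$ of the cube. Let $y$ be the crossing in the face
on the other side of that path. The exterior of the simple
quadrilateral $axby$ consists of this path and the two regions
bordering it. These regions have angles less than $\pi$ at $x$ and at
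$y$. So the quadrilateral has two interior angles greater than $\pi$,
which is impossible.
\end{proof}

\section{The Separation Lemma}\label{sec:sep}

The next lemma is standard when the given paths belong to one
spanning tree \cite{LT,Thorup}. Our paths may cross each other, so we
use a parity argument in the spirit of Gromov's overlap theorem
\cite{Gro}.

\begin{lemma}\label{lem:separation}
Let $F$ be a connected planar graph with nonnegative vertex weights
of total $W_0$. Fix a vertex $r$ and, for each vertex $x$, a path
$R_x$ from $x$ to $r$. For every integer $q\ge1$, we can delete the
vertices of at most $6q$ of these paths so that each remaining
component has weight at most $W_0/q$.
\end{lemma}

\begin{proof}
We first show that three paths suffice to leave no \emph{heavy}
component, that is, no component of weight greater than $W_0/2$. This
is trivial if $F$ has at most two vertices. Otherwise we add edges
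and assume that $F$ triangulates the sphere. Suppose that for every
face $xyz$ the graph $F-(R_x\cup R_y\cup R_z)$ has a heavy component
$K_{xyz}$. Then for every edge $xy$ the graph $F-(R_x\cup R_y)$ has a
unique heavy component $K_{xy}$, and $K_{xyz}\subseteq K_{xy}$.

We add sets of edges, and sets of faces, modulo 2. The cycle
$R_x+xy+R_y$ is the boundary of exactly two sets of faces, and they
are complementary. No edge of this cycle is incident with the
connected set $K_{xy}$, so all faces incident with $K_{xy}$ belong to
the same one of these sets. Let $\Phi_{xy}$ be the other one. For a
face $\varphi=xyz$, the set $\Phi_{xy}+\Phi_{yz}+\Phi_{zx}+\{\varphi\}$
has empty boundary, and it omits the faces incident with $K_{xyz}$.
Hence it is empty, that is,
\[
\Phi_{xy}+\Phi_{yz}+\Phi_{zx}=\{\varphi\}.
\]
Sum this over all faces. The left side cancels, because each edge
lies on two faces, while the right side is the set of all faces. This
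is a contradiction.

Now, as long as some remaining component $K$ has weight greater than
$W_0/q$, apply the above to $F$ with the weights outside $K$ set to
zero, and delete three more paths. Any two components treated in this
way are disjoint, or else one is contained in the other and has at
most half its weight. So for each $j\ge0$, those with weight in
$(2^jW_0/q,\,2^{j+1}W_0/q]$ are pairwise disjoint, and there are at
most $q/2^j$ of them. Therefore there are at most $2q$ steps.
\end{proof}

\section{The First Construction}\label{sec:first}

Fix a drawing of $G$ in which each edge crosses at most $k$ others.
Let $H$ be the plane graph obtained by placing a \emph{node} at each
vertex and at each crossing, and then subdividing each resulting arc
once. Each edge $e$ of $G$ becomes a path $P_e$ in $H$. The
components of $H$ can be treated separately, so we assume that $H$ is
connected. We identify a set of nodes with the subgraph it induces.
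Two disjoint sets are \emph{adjacent} if an edge of $H$ joins them.

A \emph{piece} is the node set of a subpath of some $P_e$. A set of
nodes is \emph{$m$-small} if it is connected and is a union of at
most $m$ pieces. For distinct nodes $x$ and $y$, let $\dist(x,y)$ be
the least $m$ such that some $m$-small set contains both. This
defines a metric in which adjacent nodes are at distance 1.

Let $L\ge2$ be an integer, to be chosen in Section \ref{sec:second},
and set
\[
s=24\Delta+19,\qquad b=3s+54,\qquad \lambda=2L+1,\qquad
\rho=30s^2\lambda.
\]

We partition $H$ recursively into connected sets called \emph{cells}.
Some of the cells are designated as \emph{hubs}. The first cell is a
hub consisting of a single vertex $v_0$ of $G$, and the components of
$H-v_0$ are the first \emph{domains}. To process a domain $\Omega$,
we choose some disjoint connected subsets of it as the \emph{cells of
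$\Omega$}. The components of what remains are new domains, the
\emph{children} of $\Omega$. The cells that lie outside $\Omega$ and
are adjacent to it are called \emph{old}. Each of them is $\{v_0\}$
or a cell of an ancestor of $\Omega$. Every domain will satisfy
\begin{equation}\label{eq:domain}
H-\Omega\text{ is connected, and at most $b$ old cells are hubs.}
\end{equation}
This is clear for the first domains.

Fix a domain $\Omega$ that satisfies (\ref{eq:domain}). The
\emph{level} of a node is its distance to $H-\Omega$. A \emph{spine}
is a path in $\Omega$ whose last node, its \emph{foot}, is adjacent
to $H-\Omega$, whose levels do not increase, and whose nodes of each
level form a piece.

Every node $x\in\Omega$ is the start of a spine. Indeed, if $x$ has
level $j$, then it lies on a piece whose levels are at most $j$ and
which contains, or is adjacent to, a node of smaller level. Follow
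this piece from $x$ toward that node, and stop just before the first
node of level less than $j$. The latter has level $j-1$, and if $j>1$
we continue from it in the same way. Note that a node of level $j$ on
a spine is at distance at most $j$ from the foot.

\begin{lemma}\label{lem:spines}
Let the nodes of $\Omega$ have nonnegative weights of total at most
$W$. There is a nonempty family of at most $s$ spines such that every
connected subset of $\Omega$ that avoids them has weight at most
$W/(4\Delta)$ and is adjacent to at most $b-s$ old hubs.
\end{lemma}

\begin{proof}
Take a spanning tree of $H-\Omega$ that contains a spanning tree of
each old hub, and a thin disc around this tree. The edges from
$\Omega$ to $H-\Omega$ enter the disc in a cyclic order. If such an
edge ends in a hub, label it with that hub. Two labels cannot
alternate as $X,Y,X,Y$, because the hubs give disjoint subtrees in
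the disc. A sequence on at most $b$ symbols with no such alternation
and no two consecutive terms equal has fewer than $2b$ terms. So the
cyclic order splits into at most $2b$ intervals, in each of which at
most one hub occurs as a label.

Delete $H-\Omega$. In the disc, place one new node, a \emph{port},
for each interval, and redirect the edges of the interval to it. Add
a node $r$ adjacent to all ports. This gives a connected planar graph
$F$. For $x\in\Omega$, let $R_x$ follow a spine from $x$ and continue
through a port to $r$. For a port $x$ let $R_x$ be the edge $xr$, and
let $R_r$ consist of $r$ alone.

Apply Lemma \ref{lem:separation} twice: to the given weights with
$q=4\Delta$, and to unit weights on the ports with $q=3$. Take the
spines contained in the resulting paths, together with one arbitrary
spine. These are at most $24\Delta+18+1=s$ spines. A connected set
$X\subseteq\Omega$ that avoids them has weight at most $W/(4\Delta)$
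by the first application. In the second application, every port
adjacent to $X$ lies in the component containing $X$ or on one of the
at most 18 deleted paths. So $X$ is adjacent to at most
$2b/3+18=b-s$ ports, and hence to at most that many old hubs.
\end{proof}

We now turn the spines into cells. A \emph{link} is a $\lambda$-small
subset of $\Omega$. The levels of two nodes of a link differ by at
most $\lambda$. We will choose integers $0=t_0<t_1<t_2<\cdots$ with
$\rho\le t_i-t_{i-1}\le3\rho$. The $i$th \emph{band} of $\Omega$
consists of the nodes with level in $(t_{i-1},t_i]$. Each cell of
$\Omega$ will lie in one band, and \emph{the hubs of $\Omega$ are the
cells in its first band}.

\begin{lemma}\label{lem:cells}
Given a nonempty family of at most $s$ spines, the bands and cells of
$\Omega$ can be chosen so that the cells cover the spines, every cell
meets a spine, and the following hold.
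\begin{itemize}
\item[(a)] Each band contains at most $s$ cells, and their union is a
union of at most $4s\rho$ pieces.
\item[(b)] If a link meets two distinct cells of $\Omega$, then these
cells are adjacent. If a link meets a cell of $\Omega$ and is
adjacent to an old cell, then these two cells are adjacent.
\item[(c)] There are at most $2s$ bands of ancestors of $\Omega$ that
together contain every old cell, other than a hub, that is adjacent
to a link meeting a cell of $\Omega$.
\end{itemize}
\end{lemma}

\begin{proof}
By induction, the cells of the ancestors of $\Omega$ were chosen
according to this lemma.

We first choose the bands. Two spines are \emph{close at level $j$}
if some link meets both and contains a node of level $j$. For each
$i\ge1$, divide the levels in $((2i-1)\rho,2i\rho]$ into $2s$
intervals of $15s\lambda$ levels each. Each interval defines a graph
on the spines, whose edges are the pairs that are close at some level
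of the interval. If we add these $2s$ graphs one at a time in
increasing order, the number of components drops at most $s-1$ times.
The same is true in decreasing order. So some interval $I_i$ causes
no drop in either order. Let $t_i$ be a middle level of $I_i$. Then
$\rho\le t_i-t_{i-1}\le3\rho$.

Call a positive level \emph{safe} if it belongs to none of the
intervals $I_i$. A safe level differs from every $t_i$ with $i\ge1$
by at least $7s\lambda$. By the choice of these intervals:
\begin{itemize}
\item[($*$)] Two spines that are close at a level in $I_i$, or in
$I_{i-1}$ when $i\ge2$, are joined by a sequence of spines in which
consecutive ones are close at safe levels of the $i$th band.
\end{itemize}

Next we construct the cells of the $i$th band. The portion of a spine
in this band is empty or is a path made of at most $3\rho$ pieces.
Let $S$ initially be the union of these portions. A link is
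\emph{available} if it contains a node at a safe level of this band,
or if it meets a link added earlier for this band. Apply the
following rules as long as possible.
\begin{itemize}
\item[(R1)] If an available link meets two components of $S$, add it
to $S$.
\item[(R2)] If $i=1$, and a link meets a component $Z$ of $S$ and is
adjacent to an old cell that is not adjacent to $Z$, add it to $S$.
\end{itemize}
The cells of the band are the final components of $S$. No step
increases the number of components. So there are at most $s$ cells,
and (R1) is used at most $s-1$ times. A link added by (R2) contains a
node of level 1, which is safe. Hence all levels on an added link are
within $s\lambda$ of a safe level of the band. Thus \emph{added links
lie in their band, and their levels differ by more than $\lambda$
from every $t_j$ with $j\ge1$}. In particular, all the cells are
disjoint.

To bound the number of uses of (R2), let $J=6s^2$ and suppose that
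fewer than $J$ links have been added for the first band. Let $Q$ be a
link that meets a component $Z$ of $S$ and is adjacent to an old cell
$X$. Every added link is joined to a spine through added links. So
there is a spine $\sigma$ with a node $x\in Z$ such that
$\dist(x,X)\le J\lambda+1$. The level of $x$ is then at most
$J\lambda+1$, and therefore the foot $f$ of $\sigma$ satisfies
\begin{equation}\label{eq:foot}
\dist(f,X)\le 2J\lambda+2<\rho/2.
\end{equation}

For a fixed foot $f$, consider the old cells $X$ that satisfy
(\ref{eq:foot}) and are not hubs. Any two of them are at distance
less than $\rho$. They are cells of the same ancestor of $\Omega$,
because a cell of a domain $A$ that is not a hub is at distance more
than $\rho$ from $H-A$, and so from all cells of the ancestors of
$A$. Since bands have width at least $\rho$, these cells lie in at
most two bands. Together with (\ref{eq:domain}), this shows that at
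most $b+2s$ old cells satisfy (\ref{eq:foot}) for a given spine.

Each use of (R2) produces a new pair $(\sigma,X)$ that satisfies
(\ref{eq:foot}) and for which the component of $S$ containing the
foot of $\sigma$ is adjacent to $X$. Because $s\ge67$, the number of
links added is at most
\[
s-1+s(b+2s)=5s^2+55s-1<J.
\]
So this number never reaches $J$, and (\ref{eq:foot}) applies
throughout, including at the end. The cells of a band are made of at
most $3s\rho+J\lambda\le4s\rho$ pieces, which proves (a).

A link adjacent to an old cell has levels at most $\lambda+1<\rho$,
so the only cells of $\Omega$ that it can meet are hubs. Thus (c)
follows from (\ref{eq:foot}), and the second statement of (b) follows
from (R2).

It remains to prove the first statement of (b). A link that shows two
spines to be close at a safe level of the $i$th band is available and
lies in that band. Since (R1) no longer applies, the portions of
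these spines in the band are in the same cell. By ($*$), the same
conclusion holds for two distinct spines that are close at a level in
$I_{i-1}$ or $I_i$.

Suppose that a link $Q$ meets two cells of the $i$th band. Then $Q$
is not available. So it meets these cells in the portions of two
distinct spines, at levels that are not safe. These spines are close
at a level in $I_{i-1}$ or $I_i$, and so their portions are in the
same cell. This is a contradiction.

Finally, suppose that $Q$ meets cells $Z$ and $Z'$ in different
bands. These bands are consecutive, say the $i$th and the $(i+1)$st,
respectively, and all levels on $Q$ are within $\lambda$ of $t_i$.
Hence $Q$ meets no added link. So it meets $Z$ in a spine $\sigma$
and $Z'$ in a spine $\sigma'$. Either $\sigma=\sigma'$, or these
spines are close at a level in $I_i$. In both cases the portion of
$\sigma'$ in the $i$th band lies in $Z$. The portion of $\sigma'$ in
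the next band lies in $Z'$, so $Z$ and $Z'$ are adjacent.
\end{proof}

We process each domain by applying Lemma \ref{lem:spines}, with
weights specified in the next section, and then Lemma
\ref{lem:cells}. Every child $\Omega'$ of $\Omega$ satisfies
(\ref{eq:domain}). Indeed, it is adjacent to at most $b-s$ old hubs
and at most $s$ hubs of $\Omega$. Also $H-\Omega'$ is connected,
because the spines join the cells of $\Omega$ to $H-\Omega$, and
every other child is adjacent to one of these cells. Each domain
contains at least one cell, so the process ends with a partition of
$H$ into cells.

\section{The Second Construction}\label{sec:second}

In this section we assign the vertices of $G$ to cells while the
cells are being built. A vertex need not belong to the cell to which
it is assigned. Set
\[
n_0=16s\rho k,\qquad n_1=3s\Delta n_0,\qquad W=16\Delta n_1 .
\]
Then $W=O(\Delta^6kL)$. So we can fix $L=O(\log(\Delta k))$ such that
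$2^L\ge W$, and with this choice
\begin{equation}\label{eq:W}
W=O\bigl(\Delta^6\,k\log(\Delta k)\bigr).
\end{equation}

\begin{theorem}\label{th:assign}
The cells can be constructed, and the vertices of $G$ assigned to
them, so that each cell receives at most $W$ vertices and the ends of
each edge of $G$ are assigned to equal or adjacent cells.
\end{theorem}

\begin{proof}
A vertex is \emph{free} until it is assigned. For each free vertex
$z$ and each neighbor $w$ of $z$ in $G$, we keep a walk $C(z,w)$ in
$H$ that starts at $z$, called a \emph{cord} of $z$. While $w$ is
free, this cord is the path $P_{zw}-w$. Once $w$ is assigned, the
cord is called a \emph{tether}, and its last node will be adjacent to
the cell of $w$. It is a \emph{hub tether} if that cell is a hub.

Each cord is a concatenation of subpaths of the paths $P_e$, and its
\emph{length} is the number of these subpaths. Thus every initial
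segment of a cord of length $\ell$ is $\ell$-small. The \emph{weight}
of a hub tether of length $\ell$ is $2^\ell$. We maintain the
following conditions.
\begin{itemize}
\item[(i)] Every free vertex lies in an unprocessed domain, and all
its cords lie in that domain.
\item[(ii)] The hub tethers in each unprocessed domain have total
weight at most $W$. All other tethers have length at most 2.
\item[(iii)] Two adjacent vertices of $G$ that are both assigned are
assigned to equal or adjacent cells.
\end{itemize}
By (ii) and the choice of $L$, every cord has length at most $L$. At
the start we assign $v_0$ to the hub $\{v_0\}$ and leave the cords of
its neighbors unchanged. They become hub tethers of total weight at
most $2\Delta$, so the three conditions hold.

To process a domain $\Omega$, place the weight of each hub tether in
$\Omega$ on its first node. Use these weights in Lemma
\ref{lem:spines}, and construct the cells of $\Omega$ by Lemma
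\ref{lem:cells}. Now consider each free vertex $z$ that has a cord
meeting one of the new cells. Choose such a cord, and let $T_z$ be
its initial segment up to the first node in a new cell. Assign $z$ to
that cell. We say that $z$ is assigned \emph{directly} if $T_z$ is an
initial segment of some path $P_{zw}-w$. This includes the case in
which $z$ itself lies in a new cell. Otherwise, $z$ is assigned
\emph{along} the chosen tether.

All these assignments are made at the same time. Then, for each newly
assigned vertex $z$ and each neighbor $y$ that remains free, we
extend the cord $C(y,z)=P_{yz}-z$ by the walk $T_z$ with its last
node removed. The result avoids the new cells, and its last node is
adjacent to the cell of $z$. Its length is at most 2 if $z$ was
assigned directly, and at most $\ell+1$ if $z$ was assigned along a
tether of length $\ell$. All cords of a vertex that remains free
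avoid the new cells, so (i) still holds.

We check (iii). Let $zw$ be an edge of $G$ with $z$ newly assigned.
If $w$ is also newly assigned, then $T_z\cup P_{zw}\cup T_w$ is a
$(2L+1)$-small subset of $\Omega$ that meets the cells of $z$ and
$w$. If $w$ was assigned earlier, then $T_z\cup C(z,w)$ is a
$2L$-small subset of $\Omega$ that meets the cell of $z$ and is
adjacent to the cell of $w$, which is old. In both cases this set is
a link, and Lemma \ref{lem:cells}(b) gives (iii).

Next we count the assigned vertices. A piece of $P_e$ meets
$P_{zw}-w$ only if $z$ is an end of $e$ or the edge $zw$ crosses $e$.
This leaves at most $2k+2\le4k$ possibilities for $z$. By Lemma
\ref{lem:cells}(a), at most $n_0$ vertices are assigned directly to
the cells of any one band.

The last node of a tether has level 1, so all levels on a tether are
at most $L+1<\rho$. Hence a cell that is not a hub receives only
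directly assigned vertices. It follows that the tethers to such a
cell have length at most 2, as required in (ii). It also follows that
the cells of any band other than the first receive at most $n_0$
vertices in all, and have at most $\Delta n_0$ tethers.

Every tether in $\Omega$ is a link. So, by Lemma \ref{lem:cells}(c),
at most $2s\Delta n_0$ vertices are assigned to the hubs of $\Omega$
along tethers that are not hub tethers. Including direct assignments,
the hubs of $\Omega$ receive at most
\begin{equation}\label{eq:fresh}
n_0+2s\Delta n_0\le n_1
\end{equation}
vertices other than along hub tethers. There are at most $W/2$ hub
tethers in $\Omega$, since each has weight at least 2. Therefore
every cell of $\Omega$ receives at most $n_1+W/2\le W$ vertices.

It remains to bound the weight of the hub tethers in a child
$\Omega'$ of $\Omega$. They are of three kinds.
\begin{itemize}
\item[1.] Hub tethers that existed before and whose first node is
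still free. Their weight was placed on that node, which lies in
$\Omega'$.
\item[2.] New tethers $C(y,z)$, where $z$ was assigned along a hub
tether. Here $z$ is not in a new cell, so it lies on $C(y,z)$ and
hence in $\Omega'$. The vertex $z$ gives at most $\Delta$ new
tethers, each with at most twice the weight that was placed on $z$.
\item[3.] New tethers $C(y,z)$, where $z$ is one of the vertices
counted in (\ref{eq:fresh}). There are at most $\Delta n_1$ of these,
and each has length at most 3.
\end{itemize}
By Lemma \ref{lem:spines}, the weight placed on $\Omega'$ is at most
$W/(4\Delta)$. The first two kinds draw on the weights of different
nodes, so the total weight is at most
\[
2\Delta\cdot\frac{W}{4\Delta}+8\Delta n_1=W.
\]
This proves (ii). When the process ends there are no unprocessed
domains, so by (i) every vertex has been assigned.
\end{proof}

\section{Proof of Theorems \ref{th:Main} and
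\ref{th:Partition}}\label{sec:proof}

Partition $V(G)$ according to the assignment in Theorem
\ref{th:assign}. The cells are disjoint connected subsets of the
plane graph $H$, so contracting each of them gives a planar graph.
The quotient of our partition is a subgraph of this graph. Every part
has at most $W$ vertices, and Theorem \ref{th:Partition} follows from
(\ref{eq:W}).

For Theorem \ref{th:Main} we argue as in \cite{WT}. By F\'ary's
theorem, the quotient has a drawing with straight edges and no
crossings. Place the vertices of each part in a disc of radius
$\varepsilon$ around the corresponding point, with all vertices in
general position, and draw the edges of $G$ as segments. Each edge of
$G$ lies within distance $\varepsilon$ of a vertex or an edge of the
quotient. If $\varepsilon$ is small enough, two edges of $G$ can
therefore cross only when some part contains an end of each. The one
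or two parts that contain the ends of a given edge are incident with
at most $2\Delta W$ edges. Hence
\[
\lcr(G)\le 2\Delta W=O\bigl(\Delta^7\,k\log(\Delta k)\bigr).
\]
This completes the proof.\qed

\section{Final Remarks}\label{sec:final}

The last argument applies to any partition with planar quotient. So,
for graphs of bounded degree, the least possible size of the largest
part of such a partition also agrees with the four numbers in
(\ref{eq:chain}) up to a logarithmic factor.

Theorem \ref{th:Partition} also transfers structure from planar
graphs. Dujmovi\'c et al.\ \cite{DJMMUW} proved that every planar
graph is a subgraph of the strong product $T\boxtimes P\boxtimes
K_3$, for some planar graph $T$ of treewidth at most 3 and some path
$P$. Applying this to the quotient, we see that every graph as in
Theorem \ref{th:Main} is a subgraph of $T\boxtimes P\boxtimes K_m$
with $T$ of treewidth at most 3 and
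$m=O(\Delta^6\,k\log(\Delta k))$.

Two gaps remain. The logarithm comes from the length of the tethers,
and we do not know whether it is needed in either theorem. Is
$\lcr(G)=O(\lc(G))$ for all cubic graphs $G$? Also, we have not
optimized the power of $\Delta$. Theorem \ref{th:lower} shows that it
must be at least 1, and it does not rule out a bound of the form
$\lcr(G)=O(\lc(G)+\Delta)$. Such a bound would cover both the sparse
graphs treated here and the complete graphs treated in \cite{AF}.

\end{document}
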